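\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand\labelenumi{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Question}[equation]{Question}

\title[Rigid modules with coefficients]{Rigid modules over complete intersections with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

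\begin{document}

\begin{abstract}
We construct an Artinian complete intersection $R$, a finite dimensional algebra $\Lambda$ of finite global dimension, and a module over $R\otimes\Lambda$ which has no self-extensions and is not free over $R$. This gives a negative answer to the common extension of a question of Geiss--Leclerc--Schr\"oer for symmetric Cartan matrices and of Dao's question for complete intersections. The latter, which is the case $\Lambda=\Bbbk$, remains open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of any characteristic. An \emph{Artinian complete intersection} of codimension $c$ is a finite dimensional algebra
\[
R=\Bbbk[[x_1,\dots,x_c]]/(f_1,\dots,f_c),\qquad f_i\in(x_1,\dots,x_c)^2.
\]
A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. This paper is about the following question.

\begin{Question}\label{q:main}
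Let $R$ be an Artinian complete intersection and $\Lambda$ a finite dimensional algebra. Is every finite dimensional rigid $R\otimes\Lambda$-module free over $R$?
\end{Question}

We show that the answer is no.

\begin{Theorem}[=Theorem~\ref{thm:main}]
For every $c\geq24$ there are a graded Artinian complete intersection $R$ of codimension $c$, a quotient $\Lambda$ of the path algebra of a finite acyclic quiver, and a non-zero finite dimensional rigid $R\otimes\Lambda$-module which is annihilated by the socle of $R$.
\end{Theorem}

We have not seen Question~\ref{q:main} stated in this generality. It combines two questions from the literature.

The first is the case $\Lambda=\Bbbk$. Dao asked whether rigid modules over a commutative Artinian Gorenstein local ring are free \cite[Question 9.1.4]{Dao}. Lindo proved that this holds for ideals \cite{Lin}. B\"ohmler and Marczinzik recently found a counterexample \cite{BM}, over a ring which is not a complete intersection. Over an Artinian complete intersection the vanishing of $\Ext^2(M,M)$ forces freeness, by Auslander--Ding--Solberg \cite{ADS}; see \cite{Xia} for a version for quantum complete intersections. To our knowledge it is open whether the vanishing of $\Ext^1(M,M)$ suffices. \emph{Our theorem does not settle this case}: the construction needs a large non-commutative $\Lambda$.

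The second is the case where $R=\Bbbk[x]/(x^n)$ and $\Lambda$ is the path algebra of an acyclic quiver. Then $R\otimes\Lambda$ is the algebra attached by Geiss--Leclerc--Schr\"oer to a symmetric Cartan matrix, and Question~\ref{q:main} is their question whether rigid modules are locally free \cite[after Corollary 6.3]{GLS}. Heng and Pfeifer answered this case positively when $\Bbbk$ has a primitive $n$-th root of unity \cite{HP}. We use their splitting argument in Corollary~\ref{cor:twists}, which shows that our rings lack the symmetry on which that argument depends.

The theorem also restricts possible approaches to Dao's question. A proof for all complete intersections cannot be compatible with the action of an arbitrary algebra of coefficients.

\subsection{Proof overview}
We look for a homomorphism from $R$ to a finite dimensional algebra $E$ such that all derivations $R\to E$ are inner. Then $E$ is a rigid $R\otimes E^{\op}$-module. The ring $R$ will be a quotient of the homogeneous coordinate ring $S$ of a smooth complete intersection curve with canonical bundle $\cO(t)$, and $E$ is built in three steps.

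We begin with a triangular matrix algebra $B$ with entries in $S$, of the kind introduced by Beilinson \cite{Bei}. The tangent bundle of the curve is so negative that all derivations $S\to B$ of degree less than $t$ are inner. Next we enlarge $B$ in degrees at least $t$ to an algebra $C$, after which outer derivations occur only in degree $t-1$. Finally we take for $E$ a square-zero extension of $C$ to which none of these outer derivations lifts.

The last step must not create new outer derivations. This requires a pair of non-zero $S$-modules of finite length with vanishing $\Tor_1$, which we construct in Section~\ref{sec:ring}. The device used there is to let the entries of a generic syzygy act by operators whose products are zero. It goes back to Heitmann's counterexample to the rigidity of Tor \cite{Hei}.

\subsection*{Notation and conventions}
Algebras, derivations and unadorned tensor products are over $\Bbbk$, and $(-)^*$ is the $\Bbbk$-linear dual. For a graded vector space $U$ we write $U_{\geq r}$ for the sum of its components of degree at least $r$, and similarly $U_{>r}$.

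\section{Preliminaries: derivations and square-zero extensions}

\subsection{Derivations}
Let $S$ be an algebra and $N$ an $S$-bimodule. A derivation $S\to N$ is \emph{inner} if it has the form $s\mapsto[\varphi,s]=\varphi s-s\varphi$ for some $\varphi\in N$. Given a homomorphism $\rho\colon S\to E$, we regard $E$ as an $S$-bimodule through $\rho$.

\begin{Lemma}\label{lem:rigid}
If every derivation $S\to E$ is inner, then $E$ is a rigid $S\otimes E^{\op}$-module.
\end{Lemma}
\begin{proof}
A self-extension of $E$ splits as a sequence of right $E$-modules. Its middle term is therefore $E\oplus E$, with $s\in S$ acting by left multiplication by a matrix
\[
\begin{pmatrix}\rho(s)&\delta(s)\\0&\rho(s)\end{pmatrix}.
\]
Here $\delta$ is a derivation, so $\delta=[\varphi,-]$ for some $\varphi\in E$. The map $a\mapsto(\varphi a,a)$ is then a splitting over $S\otimes E^{\op}$.
\end{proof}

Now let $S$ be commutative and let $U,U'$ be finite dimensional $S$-modules. The space $(U\otimes U')^*$ of bilinear forms is an $S$-bimodule via
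\[
(s\varphi s')(v,v')=\varphi(sv,s'v').
\]

\begin{Lemma}\label{lem:forms}
If $\Tor_1^S(U,U')=0$, then every derivation $S\to(U\otimes U')^*$ is inner.
\end{Lemma}
\begin{proof}
This bimodule is $\Hom_\Bbbk(U',U^*)$. By \cite[Chapter IX, \S4]{CE}, the derivations into it modulo the inner ones form the group $\Ext^1_S(U',U^*)\cong\Tor_1^S(U,U')^*$.
\end{proof}

\subsection{Square-zero extensions}
Let $C$ be an algebra and $N$ a $C$-bimodule. A \emph{normalised $2$-cocycle} is a bilinear map $\gamma\colon C\times C\to N$ such that $\gamma(1,-)=\gamma(-,1)=0$ and
\begin{equation}\label{eq:cocycle}
a\gamma(b,d)-\gamma(ab,d)+\gamma(a,bd)-\gamma(a,b)d=0
\end{equation}
for all $a,b,d\in C$. It makes $C\oplus N$ into an algebra with product
\[
(a,n)(b,n')=(ab,\;an'+nb+\gamma(a,b)).
\]
This is Hochschild's \emph{square-zero extension} defined by $\gamma$; see \cite[Chapter XIV, \S2]{CE}.

\section{The complete intersection \texorpdfstring{$S$}{S}}\label{sec:ring}

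Let $Q$ be the standard graded polynomial ring in the $24$ variables $u_l$ and $y_{hl}$, where $1\leq h\leq3$ and $1\leq l\leq6$. Put
\[
f_h=\sum_{l=1}^6y_{hl}u_l\qquad(h=1,2,3).
\]
We abbreviate $u_1,\dots,u_6$ to $u$.

\subsection{Three modules of finite length}

\begin{Lemma}\label{lem:W}
For each $h\in\{1,2,3\}$ there is a finite dimensional, non-negatively graded module $W=W^h$ over $Q/(f_1,f_2,f_3)$ with the following properties:
\begin{enumerate}
\item $W_0\neq0$, and $y_{h1},\dots,y_{h6}$ annihilate $W$;
\item every $(w_1,\dots,w_6)\in W^{\oplus6}$ with $\sum_lu_lw_l=0$ is the sum of a boundary in the Koszul complex of $u$ on $W$ and of tuples $(y_{j1}w,\dots,y_{j6}w)$ with $w\in W$ and $1\leq j\leq3$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $V_r$ be the dual of the space of forms of degree $r$ in six variables. Let $\partial_l\colon V_{r+1}\to V_r$ be the transpose of multiplication by the $l$-th variable. These operators commute, and every non-trivial linear combination of them is surjective.\footnote{In characteristic zero, $\sum_lu_l\partial_l$ is the first differential of one of the equivariant pure resolutions of \cite{EFW}. We need none of their further properties.}

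Let $j$ run through the two elements of $\{1,2,3\}\setminus\{h\}$, and take a copy $V_{11}^{(j)}$ of $V_{11}$ for each. Since $\dim V_{13}=8568$ and $2\dim V_{11}=8736$, we can choose an injective linear map
\[
\theta\colon V_{13}\longrightarrow\bigoplus_jV_{11}^{(j)}.
\]
Consider the free $\Bbbk[u]$-module
\[
F=\Bbbk[u]\otimes\Big(V_{12}\oplus\bigoplus_jV_{11}^{(j)}\Big),
\]
with $V_{12}$ in degree $0$ and the $V_{11}^{(j)}$ in degree $1$. Let $\Omega\subseteq F$ be the submodule generated by the homogeneous elements
\begin{align*}
r(v)&=\sum_lu_l\,\partial_lv-\theta(v)&&(v\in V_{13}),\\
r_j(v)&=\sum_lu_l\,(\partial_lv)^{(j)}&&(v\in V_{12}),
\end{align*}
and set $W=F/\Omega$. Then $W_0=V_{12}$. The fibre of $W$ at a non-zero point of $\Bbbk^6$ vanishes: the relations $r_j$ kill $V_{11}^{(j)}$, and the relations $r$ then kill $V_{12}$. Hence $W$ is finite dimensional.

Let $y_{jl}$ act $\Bbbk[u]$-linearly on $F$, sending $v\in V_{12}$ to $(\partial_lv)^{(j)}$ and killing both copies of $V_{11}$. Let $y_{hl}$ act as zero. The product of any two of these operators is zero, so $F$ is a graded $Q$-module. The submodule $\Omega$ is stable, because $y_{jl}r(v)=r_j(\partial_lv)$ and all $y$-variables kill the relations of the second kind. Moreover $f_jv=r_j(v)$ for $v\in V_{12}$, while $f_j$ kills the other generators and $f_h$ kills $F$. Thus $W$ is a module over $Q/(f_1,f_2,f_3)$, and (i) holds.

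For (ii), lift each $w_l$ to $\tilde w_l\in F$. As $\sum_lu_l\tilde w_l\in\Omega$, we can write
\[
\sum_lu_l\tilde w_l=r(v)+\sum_jr_j(v_j)+\sum_lu_l\omega_l
\]
with $v\in V_{13}$, $v_j\in V_{12}$ and $\omega_l\in\Omega$. Reducing modulo $(u)F$ gives $\theta(v)=0$, so $v=0$. Therefore
\[
\sum_lu_l\Big(\tilde w_l-\omega_l-\sum_jy_{jl}v_j\Big)=0
\]
in $F$. Since $F$ is free over $\Bbbk[u]$, the tuple in brackets is a Koszul boundary. Passing to $W$ gives (ii).
\end{proof}

\subsection{The curve and its coordinate ring}
Fix $D\geq2$ such that $(W^h)_{\geq D}=0$ for all $h$, and put
\[
t=19D-18.
\]

\begin{Definition}
Choose general forms $g_1,\dots,g_{19}\in Q$ of degree $D$, and define
\[
S=Q/(f_1,f_2,f_3,g_1,\dots,g_{19}),\qquad X=\operatorname{Proj}S\subseteq\mathbb{P}^{23},\qquad P=S/(u).
\]
\end{Definition}

Away from the linear space $\{u=0\}\cong\mathbb{P}^{17}$, the quadrics $f_h$ define a smooth scheme of codimension $3$, as one sees by differentiating with respect to the $y_{hl}$. The forms $g_1,\dots,g_{18}$ have no common zero on that linear space. By Bertini's theorem, $X$ is a smooth complete intersection curve. Consequently $S$ is a normal domain of dimension $2$, and $S_m=H^0(X,\cO_X(m))$ for all $m\in\mathbb{Z}$. Adjunction gives
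\[
\omega_X\cong\cO_X(6+19D-24)=\cO_X(t).
\]
The ring $P$ is a quotient of an Artinian complete intersection defined by $18$ forms of degree $D$, so
\begin{equation}\label{eq:Pdeg}
P_{>18(D-1)}=0.
\end{equation}
The forms $g_i$ annihilate each $W^h$ for degree reasons, so $W^h$ is an $S$-module.

\begin{Proposition}\label{prop:Tor}
We have $\Tor_1^S(P,W^h)=0$ for $h=1,2,3$.
\end{Proposition}
\begin{proof}
Let $Z\subseteq S^{\oplus6}$ be the module of syzygies of $u$. The group in question is the kernel of $u\colon(W^h)^{\oplus6}\to W^h$ modulo the image of $Z\otimes_SW^h$. As $Z$ contains the Koszul syzygies and the rows $(y_{j1},\dots,y_{j6})$, it vanishes by Lemma~\ref{lem:W}(ii).
\end{proof}

We also need to know the derivations of $S$ of low degree.

\begin{Lemma}\label{lem:euler}
Let $m\in\mathbb{Z}$.
\begin{enumerate}
\item A linear map $\eta\colon S_1\to S_{m+1}$ with $\eta(x)x'=\eta(x')x$ for all $x,x'\in S_1$ is multiplication by an element of $S_m$.
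\item If $m<t$, then every homogeneous derivation $S\to S$ of degree $m$ acts on $S_1$ as multiplication by an element of $S_m$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (i), the local sections $\eta(x)/x$ glue to a global section of $\cO_X(m)$.

In (ii), the derivation $\delta$ induces a derivation $\cO_X\to\cO_X(m)$. This is a section of $\omega_X^{-1}(m)\cong\cO_X(m-t)$, and so it is zero. Hence $\delta(x/x')=0$ for all non-zero $x,x'\in S_1$, and (i) applies.
\end{proof}

\section{Derivations into triangular algebras}

Put
\[
e=t+D-1\qquad\text{and}\qquad A=S/S_{>e}.
\]
The algebra $\End_\Bbbk(A)$ is graded by the degree of linear maps. Let $\varepsilon_0,\dots,\varepsilon_e$ be the projections onto the graded components of $A$. Multiplication gives a graded homomorphism $\rho\colon S\to\End_\Bbbk(A)$, which we often suppress from the notation.

\begin{Definition}
Let $B\subseteq\End_\Bbbk(A)$ be the subalgebra generated by $\rho(S)$ and the $\varepsilon_i$, and let
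\[
C=B+\End_\Bbbk(A)_{\geq t}.
\]
\end{Definition}

Since $S$ is a domain, $s\mapsto s\varepsilon_j$ identifies $S_{i-j}$ with $\varepsilon_iB\varepsilon_j$ for $0\leq i,j\leq e$. In particular, a graded $S$-module concentrated in degrees $0,\dots,e$ is a left $B$-module.

The space $\End_\Bbbk(A)_{\geq t}$ is an ideal of the algebra $\End_\Bbbk(A)_{\geq0}$, which contains $B$. So $C$ is a graded algebra, and
\begin{equation}\label{eq:CB}
C_i=B_i\quad(i<t),\qquad C/C_{\geq t}=B/B_{\geq t}.
\end{equation}

\begin{Lemma}\label{lem:B}
Every homogeneous derivation $\delta\colon S\to B$ of degree $m<t$ is inner.
\end{Lemma}
\begin{proof}
If $m\leq-2$, then $\delta(S_1)=0$ and so $\delta=0$. Otherwise there are linear maps $\delta_j\colon S_1\to S_{m+1}$ such that
\[
\delta(x)=\sum_{j=0}^{e-m-1}\delta_j(x)\varepsilon_j\qquad(x\in S_1).
\]

We first note that any family of the form $\delta_j(x)=q_jx$ with $q_j\in S_m$ comes from an inner derivation. For $m=-1$ the family is zero. For $m\geq0$, choose $p_0,\dots,p_{e-m}\in S_m$ with $p_{j+1}-p_j=q_j$, and take the commutator with $\sum_jp_j\varepsilon_j$.

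For $x,x'\in S_1$ and $0\leq j\leq e-m-2$ we have
\[
\delta(xx')\varepsilon_j=\big(\delta_{j+1}(x)x'+x\,\delta_j(x')\big)\varepsilon_j.
\]
This is symmetric in $x$ and $x'$, so $\delta_{j+1}-\delta_j$ satisfies the hypothesis of Lemma~\ref{lem:euler}(i). After subtracting an inner derivation, we may therefore assume that $\delta_j=\delta_0$ for all $j$.

Let $\tilde\delta\colon Q\to S$ be the derivation extending $\delta_0$. Let $F\in Q$ be a form of degree $r\leq D$, with image $\bar F$ in $S$. Then $m+r\leq e$, and the Leibniz rule gives
\[
\tilde\delta(F)=\delta(\bar F)(1)\qquad\text{in }A_{m+r}=S_{m+r}.
\]
Thus $\tilde\delta$ kills the $f_h$ and the $g_i$, and it descends to a derivation of $S$ of degree $m$. By Lemma~\ref{lem:euler}(ii), $\delta_0$ is multiplication by an element of $S_m$. Hence $\delta$ is inner.
\end{proof}

\begin{Proposition}\label{prop:C}
Let $\delta\colon S\to C$ be a derivation. Suppose that, for every $x\in S_1$, the component of $\delta(x)$ of degree $t$ lies in $B$. Then $\delta$ is inner.
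\end{Proposition}
\begin{proof}
The homogeneous components of $\delta$ are derivations satisfying the same hypothesis, and only finitely many are non-zero. So assume that $\delta$ is homogeneous of degree $m$.

If $m<t$, then $\delta(S_1)\subseteq B$ by \eqref{eq:CB} and the hypothesis. Hence $\delta(S)\subseteq B$, and Lemma~\ref{lem:B} applies.

If $m\geq t$, then the map $S\to A$ given by $a\mapsto\delta(a)(1)$ vanishes on $S_{>e}$. It defines an element $\varphi\in\End_\Bbbk(A)_m\subseteq C$. For $s,a\in S$ we get
\[
[\varphi,s](a)=\delta(sa)(1)-s\,\delta(a)(1)=\delta(s)(a).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{Theorem}\label{thm:main}
For every $c\geq24$ there are a graded Artinian complete intersection $R$ of codimension $c$, a quotient $\Lambda$ of the path algebra of a finite acyclic quiver, and a non-zero finite dimensional rigid $R\otimes\Lambda$-module $M$ which is annihilated by the socle of $R$. In particular, $M$ has no non-zero free summand over $R$.
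\end{Theorem}

The hypothesis of Proposition~\ref{prop:C} consists of finitely many linear conditions on $\delta$. The next lemma enforces any one of them by a square-zero extension. A linear form on a component $\varepsilon_iC\varepsilon_j$ is always extended to $C$ by zero on the other components.

\begin{Lemma}\label{lem:obstruct}
Let $z$ be one of the $24$ variables, let $0\leq j\leq e-t$, and let $\beta$ be a linear form on $\varepsilon_{j+t}C\varepsilon_j$ which vanishes on $\varepsilon_{j+t}B\varepsilon_j$. There are a finite dimensional $C$-bimodule $N$ and a normalised $2$-cocycle $\gamma\colon C\times C\to N$ such that:
\begin{enumerate}
\item $\varepsilon_iN\varepsilon_{i'}=0$ whenever $i\leq i'$;
\item every derivation $S\to N$ is inner;
\item $\gamma$ vanishes on $B\times B$, so that $s\mapsto(\rho(s),0)$ is a homomorphism from $S$ to the square-zero extension $C\oplus N$;
\item every derivation $(\delta,\nu)\colon S\to C\oplus N$ satisfies $\beta(\delta(z))=0$.
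\end{enumerate}
\end{Lemma}
\begin{proof}
Choose $h$ such that $z$ occurs in $f_h$, say in the $l_0$-th summand. We write $f_h=\sum_la_lb_l$, where either $(a_l,b_l)=(y_{hl},u_l)$ for all $l$, or $(a_l,b_l)=(u_l,y_{hl})$ for all $l$. We choose this ordering, two linear forms $\lambda,\lambda'$ on $C$ and three indices $p,r,q$ as follows.
\begin{itemize}
\item If $j=0$, take the ordering with $z=b_{l_0}$, and put $(p,r,q)=(t+1,t,0)$. Let $\lambda$ be the coefficient of $a_{l_0}$ on $\varepsilon_pC\varepsilon_r=S_1$, and let $\lambda'=\beta$.
\item If $j>0$, take the ordering with $z=a_{l_0}$, and put $(p,r,q)=(j+t,j,j-1)$. Let $\lambda=\beta$, and let $\lambda'$ be the coefficient of $b_{l_0}$ on $\varepsilon_rC\varepsilon_q=S_1$.
\end{itemize}
In both cases $0\leq q<r<p\leq e$ and $p-q=t+1$. The form $\lambda$ is supported on $\varepsilon_pC\varepsilon_r$, and $\lambda'$ is supported on $\varepsilon_rC\varepsilon_q$.

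\emph{The bimodule.} Put $(U,U')=(W^h,P)$ if $a_l=y_{hl}$, and $(U,U')=(P,W^h)$ if $a_l=u_l$. Then
\begin{equation}\label{eq:kill}
a_lU=0\quad\text{and}\quad b_lU'=0\qquad\text{for all }l.
\end{equation}
Let $N=(U\otimes U')^*$. Property (ii) follows from Lemma~\ref{lem:forms} and Proposition~\ref{prop:Tor}.

Both $U$ and $U'$ are concentrated in degrees $0,\dots,t-1$. We can therefore extend the $S$-bimodule structure of $N$ to a $B$-bimodule structure by setting
\[
\varepsilon_iN\varepsilon_{i'}=(U_{p-i}\otimes U'_{i'-q})^*\qquad(0\leq i,i'\leq e).
\]
The ideal $B_{\geq t}$ acts as zero on both sides, so $N$ is a $C$-bimodule by \eqref{eq:CB}. If the displayed component is non-zero, then \eqref{eq:Pdeg} and the choice of $D$ give
\[
i-i'\geq(t+1)-(D-1)-18(D-1)=2.
\]
This proves (i).

\emph{The cocycle.} Choose non-zero elements $v\in U_0$ and $v'\in U'_0$, and choose $w\in\varepsilon_pN\varepsilon_q$ with $w(v,v')=1$. Define
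\[
\gamma(a,b)=\lambda(a)\lambda'(b)\,w.
\]
Let $\chi_i\colon C\to\Bbbk$ be the homomorphism which records the coefficient of $\varepsilon_i$. The ideal $C_{>0}$ kills $w$ on both sides, so $aw=\chi_p(a)w$ and $wa=\chi_q(a)w$.

The forms $\lambda$ and $\lambda'$ vanish on $C_0$ and on $(C_{>0})^2$. For $\beta$, this holds because the degree $t$ part of $(C_{>0})^2$ lies in $B$, by \eqref{eq:CB}. It follows that
\begin{align*}
\lambda(ab)&=\chi_p(a)\lambda(b)+\lambda(a)\chi_r(b),\\
\lambda'(bd)&=\chi_r(b)\lambda'(d)+\lambda'(b)\chi_q(d).
\end{align*}
Substituting these into \eqref{eq:cocycle} shows that $\gamma$ is a normalised $2$-cocycle. Since $\beta(B)=0$, property (iii) holds.

\emph{The obstruction.} Apply a derivation $(\delta,\nu)$ to the relation $\sum_la_lb_l=0$ of $S$, and take the component in $N$:
\[
\sum_l\Big(\nu(a_l)b_l+a_l\nu(b_l)+\gamma(\delta(a_l),b_l)+\gamma(a_l,\delta(b_l))\Big)=0.
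\]
Evaluate this bilinear form at $(v,v')$. The first two terms vanish by \eqref{eq:kill}, leaving
\[
\sum_l\lambda(\delta(a_l))\lambda'(b_l)+\sum_l\lambda(a_l)\lambda'(\delta(b_l))=0.
\]
If $j=0$, the first sum is zero and the second is $\beta(\delta(z))$. If $j>0$, the second sum is zero and the first is $\beta(\delta(z))$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:obstruct} to every variable $z$, every $0\leq j\leq e-t$, and every $\beta$ in a basis of $(\varepsilon_{j+t}C\varepsilon_j/\varepsilon_{j+t}B\varepsilon_j)^*$. Let $\mathcal{N}$ be the direct sum of the finitely many resulting bimodules. Let $E=C\oplus\mathcal{N}$ be the square-zero extension whose cocycle has the resulting cocycles as its components. By part (iii) of the lemma, $\rho$ lifts to a homomorphism $S\to E$, which kills $S_{>e}$.

We claim that every derivation $\Delta\colon S\to E$ is inner. Let $\delta$ be its composite with $E\to C$. Each of the extensions $C\oplus N$ is a quotient of $E$, so part (iv) shows that $\delta$ satisfies the hypothesis of Proposition~\ref{prop:C}. Hence $\delta=[\varphi,-]$ for some $\varphi\in C$. The derivation $\Delta-[(\varphi,0),-]$ takes values in $\mathcal{N}$, and so it is inner by part (ii). This proves the claim.

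Choose a system of parameters $g_{20},g_{21}$ of $S$ consisting of forms of degree $e+1$, and set
\[
R=S/(g_{20},g_{21}),\qquad\Lambda=E^{\op},\qquad M=E.
\]
Then $R$ is a graded Artinian complete intersection of codimension $24$, and $S\to E$ factors through $R$. Every derivation $R\to E$ gives a derivation $S\to E$, and is therefore inner. By Lemma~\ref{lem:rigid}, $M$ is a rigid $R\otimes\Lambda$-module. The socle of $R$ lies in degree $3+19(D-1)+2e>e$, so it annihilates $M$.

By part (i) of the lemma, $\varepsilon_iE\varepsilon_i=\Bbbk\varepsilon_i$ and $\varepsilon_iE\varepsilon_{i'}=0$ for $i<i'$. Thus $\Lambda$ is a quotient of the path algebra of an acyclic quiver with $e+1$ vertices. This completes the case $c=24$.

For $c>24$, let $R'=\Bbbk[x_1,\dots,x_{c-24}]/(x_1^2,\dots,x_{c-24}^2)$, and replace $R$ and $M$ by $R\otimes R'$ and $M\otimes R'$. Rigidity is preserved by flat base change. The socle of $R\otimes R'$ is the tensor product of the two socles, so it annihilates $M\otimes R'$.
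\end{proof}

We end with a consequence for the symmetries of $R$. For $g\in\Aut(R)$, let ${}_gR$ be the bimodule $R$ with its left action twisted by $g$. If $\zeta$ is a primitive $n$-th root of unity, the identity $x^n-x'^n=\prod_i(x-\zeta^ix')$ filters the free bimodule over $\Bbbk[x]/(x^n)$ by such twists, with each $g$ in a connected group. This cannot happen for our rings.

\begin{Corollary}\label{cor:twists}
Let $R$ be as in Theorem~\ref{thm:main}. The bimodule $R\otimes R$ has no filtration whose factors are all of the form ${}_gR$ with $g$ in the identity component $G$ of $\Aut(R)$.
\end{Corollary}
\begin{proof}
We adapt the argument of \cite[Section 5]{HP}. The $R\otimes\Lambda$-modules ${}_gM={}_gR\otimes_RM$ are rigid, and they form an algebraic family over $G$. By Voigt's lemma \cite{Gab}, the orbit of a rigid module is open in the variety of modules. As $G$ is irreducible, ${}_gM\cong M$ for all $g\in G$.

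Suppose that such a filtration exists. Its factors are free as right modules, so applying $-\otimes_RM$ filters $R\otimes M$ by copies of $M$. This filtration splits because $M$ is rigid. Then $M$ is a summand of a free $R$-module, which contradicts Theorem~\ref{thm:main}.
\end{proof}

\end{document}
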